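\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cI{{\mathcal I}}
\newcommand\cS{{\mathcal S}}
\newcommand\Cabc[1]{\vec{C}_3(#1)}
\DeclareMathOperator\tr{tr}

\title{Short proofs of Mohar's theorems on the Hermitian spectrum of mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for both main results of Mohar on switching equivalence of mixed graphs. The description of the mixed graphs that are cospectral or antispectral to their underlying graph is read off from the eigenvalue equation at one vertex. The classification of mixed graphs of rank 2 is obtained by writing the entries of the Hermitian adjacency matrix as $2\times2$ determinants. This produces the vertex classes and the switching at the same time, without forbidden subgraphs, enumeration of small graphs, or twin reduction.
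\end{abstract}

\section{Introduction}

In a \emph{mixed graph}, each edge is either undirected or is an \emph{arc}, directed from one of its ends to the other. Liu and Li \cite{LiuLi} and, independently, Guo and Mohar \cite{GuoMo} encoded such a graph by its \emph{Hermitian adjacency matrix}, where an undirected edge is recorded by $1$ and an arc by $\pm i$. Guo and Mohar also found the \emph{four-way switching}, an operation that changes directions of edges and keeps the spectrum. One may then ask how much more than the switching class can be lost by passing to the spectrum.

Mohar \cite{Mo} answered this in two situations. His first theorem says that deleting and orienting edges of a connected graph preserves the largest eigenvalue only if the change is a four-way switching; a companion theorem deals with the smallest eigenvalue. The proof compares two quadratic forms through three inequalities and uses the uniqueness of the Perron vector to analyse equality. This is the method behind Wielandt's comparison theorem \cite{Wi}. For related statements about signed graphs and complex unit gain graphs, see \cite{Ach,MKS,SK}.

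His second theorem determines the mixed graphs of rank 2, and its proof is much longer. It rests on seven lemmas, which exclude induced paths and cycles, list the examples of orders 3 and 4, identify the underlying graph, and remove twins. The classification was continued to rank 3 in \cite{WYL}. Rank 2 has since been studied for complex unit gain graphs \cite{XZWT}, and Wissing and van Dam \cite{WvD} treated sixth roots of unity by switching along a spanning tree and interlacing. The closest short argument known to us is that of Khan and van Dam \cite[Lemma 4]{KvD}, who work with proportional rows but assume that the graph is bipartite.

This note proves both theorems at full strength. Their proofs use only elementary linear algebra and, for the first theorem, the existence of a positive Perron vector.

The first theorem and its companion (Theorem \ref{thm:underlying}) follow from one identity, with no quadratic forms and no uniqueness statement. We rescale by the Perron vector and look at a largest coordinate. This device is classical: it is Taussky's argument \cite{Ta} for diagonally dominant matrices, and it is used in \cite{GuoMo} to compare the spectral radius with the maximum degree. The saving here is moderate, since the original proof is already short.

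The main simplification is in the second theorem (Theorem \ref{thm:rank2}), where all seven lemmas disappear. The rows of the two ends of an edge span the row space. Mohar uses this only at the end of his proof, to recognize twins. We use it at the start, to represent the vertices by vectors in $\{0,\pm1\}^2$, and the theorem reduces to the observation that $(1,1)$ and $(1,-1)$ have determinant $-2$. The expansion itself is standard; compare the rank-two reduction of binary matrices in \cite[Chapter 8]{GR}. We have not found this derivation of the classification elsewhere, but we have not been able to compare it with the proof in \cite{XZWT}. We close with a proof of the final corollary of \cite{Mo}.

\section{Definitions and notation}

Let $D$ be a mixed graph with vertex-set $V$. Its Hermitian adjacency matrix $H=H(D)$ has $H_{uv}=H_{vu}=1$ for an undirected edge $uv$, has $H_{uv}=i$ and $H_{vu}=-i$ for an arc from $u$ to $v$, and is zero elsewhere. Loops and parallel edges are allowed only in Section \ref{sect:underlying}, where the contributions of parallel edges are added.

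The \emph{spectrum} and the \emph{$H$-rank} of $D$ are the spectrum and the rank of $H$. The eigenvalues are $\la_1(D)\ge\dots\ge\la_n(D)$, where $n=|V|$. Two mixed graphs are \emph{cospectral} if their spectra agree, and \emph{antispectral} if the spectrum of one is the negative of that of the other.

The digraph $\Cabc{a,b,c}$ consists of three independent sets $A,B,C$ of sizes $a,b,c$, together with every arc from $A$ to $B$, from $B$ to $C$, and from $C$ to $A$.

\section{Switching}

Put $\cI=\{\pm1,\pm i\}$, and let $\cS$ be the group of diagonal matrices with diagonal entries in $\cI$. We use the matrix form of the definition in \cite{GuoMo,Mo}: a mixed graph $D'$ is a \emph{four-way switching} of $D$ if $H(D')=S^{-1}H(D)S$ for some $S\in\cS$. If $S$ has diagonal entries $s_v$, this means that
\[
   H(D')_{uv}=\overline{s_u}\,H(D)_{uv}\,s_v .
\]
Reversing all arcs gives the \emph{converse} of $D$, whose matrix is $H(D)^T$. Mixed graphs related by a sequence of these two operations are \emph{switching equivalent}. They have the same spectrum and the same underlying graph. As usual, graphs such as $K_{a,b}$ are specified up to isomorphism. We call $D$ \emph{DHS} (determined by its Hermitian spectrum) if all its cospectral mates are switching equivalent to it, up to isomorphism.

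\section{Mixed graphs with the spectrum of their underlying graph}
\label{sect:underlying}

Throughout this section, $G$ is an undirected multigraph, possibly with loops, and $D$ arises from $G$ by deleting some edges and orienting some non-loop edges. We write $A=H(G)$ and $H=H(D)$, and we fix a sign $\eps\in\{\pm1\}$.

A \emph{dart} $e\colon u\to v$ is an edge of $G$ traversed from $u$ to $v$. (A loop gives one dart or two, according to the convention chosen for the diagonal of $A$.) Its \emph{weight} $h(e)$ is $0$ if the edge was deleted, $1$ if it remains undirected, and $i$ or $-i$ if it was oriented along or against $e$, respectively. Thus $A_{uv}$ counts the darts from $u$ to $v$, and $H_{uv}$ is the sum of their weights.

\begin{lemma}
\label{lem:max}
If $G$ is connected and $\eps H$ has an eigenvalue $\mu\ge\la_1(G)$, then there are numbers $s_v\in\cI$ $(v\in V)$ such that
\begin{equation}
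\label{eq:potential}
   \eps\,h(e)\,s_v=s_u\qquad\text{for every dart } e\colon u\to v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\la=\la_1(G)$, and let $x$ be a positive vector with $Ax=\la x$. Write a $\mu$-eigenvector of $\eps H$ as $(s_vx_v)_{v\in V}$, scaled so that $|s_v|\le1$ for all $v$ and $s_r=1$ for some vertex $r$. Let $u$ be any vertex with $s_u\in\cI$. The two eigenvalue equations at $u$ give
\[
   \sum_{e\colon u\to v} x_v\bigl(1-\eps\,h(e)\,s_v/s_u\bigr)=(\la-\mu)\,x_u\le0,
\]
where the sum is over all darts leaving $u$. If $|z|\le1$, then $1-z$ has positive real part unless $z=1$. Hence every term is zero. So (\ref{eq:potential}) holds for the darts leaving $u$, and therefore $s_v\in\cI$ for all neighbours $v$ of $u$. Starting from $r$, we reach every vertex in this way.
\end{proof}

The cases $\eps=1$ and $\eps=-1$ of the next statement are Theorems 4.1 and 4.2 of \cite{Mo}.

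\begin{theorem}
\label{thm:underlying}
If $G$ is connected, the following conditions are equivalent:
\begin{itemize}
\setlength\itemsep{0pt}
\item[\rm (a)] $G$ and $D$ are cospectral (for $\eps=1$), or antispectral (for $\eps=-1$).
\item[\rm (b)] $\la_1(G)$ equals $\la_1(D)$ (for $\eps=1$), or $-\la_n(D)$ (for $\eps=-1$).
\item[\rm (c)] No edge was deleted, and $V$ splits into possibly empty sets $V_j$ $(j\in\cI)$ so that every undirected edge of $D$ joins some $V_j$ to $V_{\eps j}$, and every arc goes from some $V_j$ to $V_{-\eps ij}$.
\item[\rm (d)] $H=\eps\,SAS^{-1}$ for some $S\in\cS$.
\end{itemize}
For $\eps=1$, they hold if and only if $G$ and $D$ are switching equivalent.
\end{theorem}

\begin{proof}
With $V_j=\{v\mid s_v=j\}$, condition (c) is (\ref{eq:potential}) written out for the weights $0$, $1$ and $\pm i$. So Lemma \ref{lem:max} gives (b)$\Rightarrow$(c). Summing $h(e)=\eps s_u/s_v$ over the darts from $u$ to $v$ gives (c)$\Rightarrow$(d). The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. For $\eps=1$, switching equivalence follows from (d) and implies (a).
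\end{proof}

The abstract of \cite{Mo} states the result on cospectrality without assuming connectivity. The lemma covers this as well.

\begin{corollary}
For any $G$, the graphs $G$ and $D$ are cospectral if and only if no edge was deleted and $D$ is a four-way switching of $G$.
\end{corollary}

\begin{proof}
Only necessity needs proof. The number $\la_1(G)$ is an eigenvalue of $D$, hence of the part $D'$ of $D$ lying on some component $G'$ of $G$. Since $\la_1(G)\ge\la_1(G')$, Lemma \ref{lem:max} gives (c) and (d) for $G'$ and $D'$, with $\eps=1$. In particular $G'$ and $D'$ are cospectral. Remove them and use induction on the number of components.
\end{proof}

\section{Mixed graphs of $H$-rank 2}

We now return to simple mixed graphs and prove the classification in \cite[Section 5]{Mo}. For row vectors $w=(x,y)$ and $w'=(x',y')$, we write $\det(w,w')=xy'-yx'$.

\begin{theorem}
\label{thm:rank2}
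A mixed graph has $H$-rank $2$ if and only if it is switching equivalent to
\[
   K_{a,b}\cup tK_1 \qquad\text{or}\qquad \Cabc{a,b,c}\cup tK_1
\]
for some $1\le a\le b\le c$ and $t\ge0$. Its order $n$ and its positive eigenvalue $\rho$ then satisfy $n=a+b+t$ and $\rho^2=ab$ in the first case, and $n=a+b+c+t$ and $\rho^2=ab+bc+ca$ in the second.
\end{theorem}

\begin{proof}
Suppose that $H=H(D)$ has rank 2, and fix an edge $pq$. In columns $p$ and $q$, rows $p$ and $q$ read $(0,H_{pq})$ and $(H_{qp},0)$. So they are independent, and every row $u$ is a combination of them. The same two columns give the coefficients. As $H_{pq}H_{qp}=1$, we get
\begin{equation}
\label{eq:rows}
   H_{uv}=H_{uq}H_{qp}H_{pv}+H_{up}H_{pq}H_{qv}
         =i\,(x_u\overline{y_v}-y_u\overline{x_v}),
\end{equation}
where $x_u=H_{up}$ and $y_u=iH_{uq}H_{qp}$ belong to $\cI\cup\{0\}$.

Since $H_{uu}=0$, the product $x_u\overline{y_u}$ is real. Hence $(x_u,y_u)=s_uw_u$ with $s_u\in\cI$ and $w_u\in\{0,\pm1\}^2$, and (\ref{eq:rows}) becomes
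\begin{equation}
\label{eq:det}
   \overline{s_u}\,H_{uv}\,s_v=i\det(w_u,w_v).
\end{equation}
The left side has modulus at most 1, so the vectors $w_u$ cannot include both one of $\pm(1,1)$ and one of $\pm(1,-1)$. We are free to replace $(s_u,w_u)$ by $(-s_u,-w_u)$. Thus we may assume that, for a fixed $\delta\in\{\pm1\}$, every nonzero $w_u$ is one of
\[
   \alpha=(1,0),\qquad \beta=(0,\delta),\qquad \gamma=(-1,-\delta).
\]
Let $A,B,C$ be the corresponding sets of vertices; note that $q\in A$ and $p\in B$. Because
\[
   \det(\alpha,\beta)=\det(\beta,\gamma)=\det(\gamma,\alpha)=\delta,
\]
the right side of (\ref{eq:det}) is the matrix of $\Cabc{|A|,|B|,|C|}\cup tK_1$ or of its converse, where $t$ counts the zero vectors. So (\ref{eq:det}) is the required switching. If $C\ne\emptyset$, rotating the parts and taking the converse puts their sizes in any desired order. If $C=\emptyset$, multiplying $s_v$ by $-\delta i$ for all $v\in B$ gives $K_{|A|,|B|}\cup tK_1$.

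Conversely, the matrix of $K_{a,b}\cup tK_1$ has two distinct nonzero rows, and that of $\Cabc{a,b,c}\cup tK_1$ has three, which sum to zero. The rows of the ends of an edge are independent, so both ranks equal 2. Finally, $\tr H=0$ shows that the nonzero eigenvalues are $\pm\rho$. Therefore $\rho^2=\frac12\tr H^2$ is the number of edges, which gives the stated formulas.
\end{proof}

The proof works unchanged if $\cI$ is replaced by the unit circle. Hence complex unit gain graphs of rank 2 switch to the same two families.

Theorem \ref{thm:rank2} shows that two mixed graphs of $H$-rank 2 are cospectral exactly when they have the same order and the same number of edges. We apply this to the last result of \cite{Mo}, whose proof there ends by consulting a table of integer sequences. We use instead the classical formula (see \cite[Chapter 4]{CS}) by which $x^2+xy+y^2=N$ has $6\sum_{d\mid N}\chi(d)$ integer solutions for $N\ge1$, where $\chi$ is the nonprincipal character modulo 3.

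\begin{corollary}
Let $n>a>0$ be integers with $a^2<2n$. Then $\Cabc{n-a,n,n+a}$ is DHS precisely when $a$ has no prime divisor $p\equiv1\pmod 6$.
\end{corollary}

\begin{proof}
Allow one part to be empty, so as to include the bipartite case. Up to switching equivalence, the cospectral mates are the digraphs $\Cabc{k,l,m}\cup tK_1$ with $k+l+m+t=3n$ and $kl+lm+mk=3n^2-a^2$. If $t\ge1$, then
\[
   9n^2-3a^2=3(kl+lm+mk)\le(k+l+m)^2\le(3n-1)^2,
\]
contrary to $a^2\le2n-1$. So $(k,l,m)=(n+x,n+y,n+z)$ with $x+y+z=0$, and the edge count becomes $x^2+xy+y^2=a^2$. Every integer solution gives nonnegative part sizes, since $3x^2\le4a^2\le8n-4\le3n^2$ for $n\ge2$, and likewise for $y$ and $z$.

Different multisets of part sizes give non-isomorphic underlying graphs. Hence our digraph is DHS if and only if the only solutions $(x,y,z)$ are the six permutations of $(-a,0,a)$. By the formula above, there are $6\prod_p(2\nu_p+1)$ solutions, where $p$ runs over the primes congruent to 1 modulo 6 and $\nu_p$ is the exponent of $p$ in $a$. The claim follows.
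\end{proof}

\end{document}
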